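# Higher order trace formulae for singular traces: optimal smoothness and the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potapov, Sukochev, Usachev and Zanin proved an $n$th order trace formula for singular traces, for Schwartz functions of bounded operators and rational functions of unbounded ones. We show that for Dixmier traces the formula holds for all $C^n$ functions, with decay at infinity in the unbounded case, and that this smoothness is optimal. For arbitrary bounded traces, a logarithmic modulus of continuity of $f^{(n)}$ suffices. We also construct the spectral shift measure for every positive singular trace on every ideal, with the sharp bound on its variation.

## 1. Introduction

Throughout, $n\ge1$, $H$ is a possibly unbounded self-adjoint operator in a separable Hilbert space, and $V$ is compact and self-adjoint. Put
$$R_n(f)=f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(H+tV)\Big|_{t=0}.$$
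We study the formula
$$\tau(R_n(f))=\int_{\mathbb R}f^{(n)}\,dm \tag{1}$$
for singular traces $\tau$, that is, traces vanishing on finite rank operators. By linearity we may take $f$ real.

Let $s_1(X)\ge s_2(X)\ge\dots$ be the singular values of $X$, let $\sigma_N(X)=\sum_{j\le N}s_j(X)$, and let $S_p$ be the Schatten classes. The ideals $\mathcal L_{1,\infty}$ and $\mathcal M_{1,\infty}$ have the (quasi-)norms $\sup_N Ns_N(X)$ and $\sup_N\sigma_N(X)/\log(1+N)$. For self-adjoint $X$ put
$$\Sigma_N(X)=\sigma_N(X_+)-\sigma_N(X_-).$$
A *Dixmier trace* on either ideal is a trace given on self-adjoint elements by
$$\operatorname{Tr}_\omega X=\omega\big(\Sigma_N(X)/\log(1+N)\big),$$
where $\omega$ is a state on $\ell_\infty$ vanishing on $c_0$.

Let $\mathcal R$ be the space of rational functions with non-real poles that vanish at infinity. Let $C_0^n$ consist of all $f$ with $f,f',\dots,f^{(n)}\in C_0(\mathbb R)$. Constants do not affect (1). If $H$ is bounded, every $f\in C^n(\mathbb R)$ can be replaced by a function in $C_0^n$.

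### Previous results

Dykema and Skripka [DS] proved versions of (1) for $n=1,2$. The best result I know for general $n$ is that of Potapov, Sukochev, Usachev and Zanin [PSUZ]. It treats bounded traces on $\mathcal I=\mathcal L_{1,\infty}$ or $\mathcal M_{1,\infty}$, with $|V|^n\in\mathcal I$. It gives (1) for Schwartz $f$ when $H$ is bounded, and for rational $f$ in general. Its proof bounds the total variation $\|m\|$ up to an unspecified constant.

For the standard trace and $V\in S_n$, Potapov, Skripka and Sukochev [PSS, Theorem 1.1] found $\eta_n\in L_1$ such that $\operatorname{Tr}R_n(f)=\int f^{(n)}\eta_n$ whenever $f,\dots,f^{(n)}$ have integrable Fourier transforms. Peller [P] reached all operator Lipschitz functions for $n=1$. For $n\ge2$, see [AP] and [CCGP]; the latter records the optimal class of functions as an open problem. Pradhan and Skripka [PrS] deduced sign properties of $\eta_n$ from a theorem of Heinävaara [He].

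### New results

**Theorem 1.** *Let $\tau$ be a singular trace on any ideal $\mathcal I$ of compact operators, and let $|V|^n\in\mathcal I$.*

*(a) If $\tau$ is positive, there is a unique finite real measure $m$ such that (1) holds for all $f\in\mathcal R$. It satisfies*
$$\|m\|\le\tau(|V|^n)/n!,$$
*and $m\ge0$ if $n$ is even or $V\ge0$.*

*(b) If $\mathcal I$ is quasi-normed and $\tau$ is bounded, there is a unique such complex measure. If $\tau$ is also Hermitian, then $\|m\|\le\|\tau\|\,\||V|^n\|_{\mathcal I}/n!$.*

The constant $1/n!$ is optimal, since $H=0$ gives $m=\tau(V^n)\delta_0/n!$. The next theorem is the main result.

**Theorem 2.** *(a) Let $\mathcal I$ be $\mathcal L_{1,\infty}$ or $\mathcal M_{1,\infty}$, let $|V|^n\in\mathcal I$, and let $m$ correspond to a Dixmier trace $\operatorname{Tr}_\omega$. For every real $f\in C_0^n$,*
$$\omega\left(\frac{\Sigma_N(R_n(f))}{\log(1+N)}\right)=\int f^{(n)}\,dm .$$
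*It is not assumed that $R_n(f)\in\mathcal I$. In particular, (1) holds whenever its left side is defined.*

*(b) If $V\in S_n$, then $\Sigma_N(R_n(f))\to\int f^{(n)}\eta_n$ for every real $f\in C_0^n$. In particular, the classical formula holds whenever $R_n(f)\in S_1$.*

*(c) Suppose that $f$ is real and $n$ times differentiable everywhere, but $f\notin C^n$. Then there are bounded diagonal $H,V$ with $|V|^n,R_n(f)\in\mathcal L_{1,\infty}$ for which (1) fails for every Dixmier trace. Here derivatives are taken entrywise.*

Let $\mathcal F_n$ consist of those $f\in C_0(\mathbb R)$ for which $\tilde f(\vartheta)=f(\tan(\vartheta/2))$ lies in $C^n(\mathbb T)$ and $\tilde f^{(n)}$ has modulus of continuity $O(|\log t|^{-1-\varepsilon})$ for some $\varepsilon>0$. This class contains $\mathcal R$, the Schwartz class, and all compactly supported $f$ for which $f^{(n)}$ has such a modulus.

**Theorem 3.** *Let $\mathcal I$ be $\mathcal L_{1,\infty}$ or $\mathcal M_{1,\infty}$, let $|V|^n\in\mathcal I$, and let $f\in\mathcal F_n$. Then $R_n(f)\in\mathcal I$, and (1) holds for every bounded trace on $\mathcal I$.*

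All traces on these two ideals are singular, so Theorem 3 contains the four trace formulae of [PSUZ]. I do not know whether its logarithmic condition is optimal.

Theorems 2 and 3 rest on an endpoint estimate. Put
$$\rho_N(X)=Ns_N(X)+|\Sigma_N(X)|,\qquad \kappa_N(V)=\sum_{j\le N}s_j(V)^n+\Big(N\sum_{j>N}s_j(V)^{2n}\Big)^{1/2}.$$

**Theorem 4.** *If $V\in S_{2n}$ and $f\in C_0^n$ is real, then for all $N\ge1$,*
$$\rho_N(R_n(f))\le C_n\|f^{(n)}\|_\infty\,\kappa_N(V).$$

Weak type bounds on singular values are known for first divided differences [CPSZ], for higher divided differences of $|x|x^{n-1}$ [CSZ], and for linear Hörmander–Mikhlin–Schur multipliers [T]. Such bounds alone lose a logarithm in eigenvalue sums. The essential part of Theorem 4 is therefore the bound on $\Sigma_N$.

## 2. Preliminaries

Constants $C$ depend only on $n$ and the Schatten exponents involved.

For Hermitian matrices $H_j=\sum_x xe^j_x$, put
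$$T_\phi(X_1,\dots,X_k)=\sum\phi(x_0,\dots,x_k)\,e^0_{x_0}X_1e^1_{x_1}\cdots X_ke^k_{x_k}.$$
For a multi-index $\alpha$ with $|\alpha|=n+1$, let $f_\alpha(x_0,\dots,x_k)$ be the divided difference $f^{[n]}$ with $x_j$ repeated $\alpha_j$ times. Variables with $\alpha_j=0$ may be omitted. For a single matrix $H=\sum xe_x$, put $\delta X=XH-HX$, so that $\gamma(\delta)X=\sum\gamma(y-x)e_xXe_y$.

We use three published results.

**(A)** [PSS, Theorem 5.3], applied through the Hermite–Genocchi formula. If all $\alpha_j\ge1$, $1<p,p_j<\infty$ and $1/p=\sum1/p_j$, then
$$\|T_{f_\alpha}(X_1,\dots,X_k)\|_p\le C\|f^{(n)}\|_\infty\prod\|X_j\|_{p_j}.$$
Distinct $H_j$ are handled by taking their direct sum.

**(B)** Bourgain's Marcinkiewicz theorem [B], transferred to Schur multipliers as in [PS]. If $\gamma$ is bounded by $K$ and has variation at most $K$ on each interval $\pm[2^j,2^{j+1}]$, then $\|\gamma(\delta)\|_{S_p\to S_p}\le C_pK$ for $1<p<\infty$.

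**(C)** [He]. For Hermitian matrices $A,B$ there is a positive measure $\mu$ on $\mathbb R^2$ such that
$$\int_0^1\frac{1-s}{s}\operatorname{Tr}g\big(s(xA+yB)\big)\,ds=\int g(xa+yb)\,d\mu(a,b)$$
for all real $x,y$ and all measurable $g$ with $g(0)=0$ and $g(t)/t$ locally integrable.

### Eigenvalue sums

Let $X,Y$ be compact and self-adjoint, and write $N'=\lceil N/2\rceil$. Since $\sigma_N(X_+)$ is the supremum of $\operatorname{Tr}PX$ over projections of rank at most $N$,
$$|\Sigma_N(X+Y)-\Sigma_N(X)|\le2\sigma_N(Y).\tag{2}$$
Also $s_N(X+Y)\le s_{N'}(X)+s_{N'}(Y)$. If the range of a projection $Q$ contains the at most $2N$ eigenvectors counted in $\Sigma_N(X)$, then
$$|\operatorname{Tr}QX-\Sigma_N(X)|\le(\operatorname{rank}Q)\,s_N(X).\tag{3}$$
Using one $Q$ of rank at most $6N$ for $X$, $Y$ and $X+Y$ gives
$$|\Sigma_N(X+Y)-\Sigma_N(X)-\Sigma_N(Y)|\le12N\big(s_{N'}(X)+s_{N'}(Y)\big).\tag{4}$$

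### Reduction to matrices

Let $G=(z-H)^{-1}$ and $G_V=(z-H-V)^{-1}$. For $f(x)=(z-x)^{-1}$ we have $R_n(f)=(GV)^nG_V$, and $GVG_V=G_VVG$. Differentiation in $z$ gives
$$R_n(f)=T_{f^{[n]}}(V,\dots,V),\qquad H_1=H+V,\quad H_j=H\ \ (j\ne1),\tag{5}$$
for $f\in\mathcal R$. If $f$ has degree $d$, this is a combination of at most $d^{n+1}$ words $B_0VB_1\cdots VB_n$, where the $B_j$ are powers of resolvents. In this form it holds in any dimension. The Taylor coefficients have the same form with all $H_j=H$.

The operator $H$ is a norm resolvent limit of operators with finite spectrum, and $V$ is a norm limit of its finite rank spectral truncations. Each approximating pair has a finite-dimensional reducing subspace containing the range of the perturbation. Hence (A) gives, for $f\in\mathcal R$, $V\in S_{2n}$ and $1\le k\le n$,
$$\Big\|\frac{d^k}{dt^k}f(H+tV)\Big\|\le C\|f^{(k)}\|_\infty\|V\|_{2n}^k,\qquad\|R_n(f)\|\le C\|f^{(n)}\|_\infty\|V\|_{2n}^n.\tag{6}$$

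Under $x=\tan(\vartheta/2)$, trigonometric polynomials become rational functions and $d/dx=(1+\cos\vartheta)\,d/d\vartheta$. So the closure of $\mathcal R$ in $C_0^n$ contains $C_c^\infty$, and $\mathcal R$ is dense. By (6), $t\mapsto f(H+tV)$ is $C^n$ in operator norm for every $f\in C_0^n$, and (6) persists. Since $\rho_N$ is norm continuous, it suffices to prove Theorem 4 for matrices and $f\in\mathcal R$.

## 3. A convex set with bounded eigenvalue sums

Fix a Hermitian matrix $H$. The words "triangular" and "diagonal" refer to its ordered spectral blocks. Let $\Delta=1_{(0,\infty)}(\delta)$. If $A,B$ are both upper or both lower triangular, let $\Pi(A,B)$ be the matrix with zero diagonal satisfying
$$\delta\Pi(A,B)=A\,\delta B.$$
Let $\mathcal K$ be the convex hull of all such $\Pi(A,B)$ with $\|A\|_2,\|B\|_2\le1$. Put
$$\mathcal C=\{Y_1+\Delta Y_2+Z:\ \|Y_1\|_1,\|Y_2\|_1\le1,\ Z\in\mathcal K\}.$$
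This set is compact and absolutely convex. Unlike the unit ball of $\mathcal L_{1,\infty}$, it is stable under averaging.

**Proposition 5.** *For $X\in\mathcal C$ and $N\ge1$, we have $\rho_N(\operatorname{Re}X)\le C$.*

*Proof.* We estimate a determinant, in the tradition of Matsaev and Kalton. Write $F_y=e^{-y|\delta|}F$. This is a Poisson average of the conjugates $e^{-isH}Fe^{isH}$, and $F_\infty$ is the diagonal of $F$. For $P\ge0$ define
$$\|Z\|_P=\|(1+P)^{-1/2}Z(1+P)^{-1/2}\|_2,$$
$$D_P(F)=\int_0^\infty\big(\|\delta F_y\|_{P_y}^2+\||\delta|F_y\|_{P_y}^2\big)\,y\,dy,$$
$$\mathcal E(F)=\|F_\infty\|_1+\inf_{P\ge0}\big(\operatorname{Tr}P+D_P(F)\big).$$
The norm $\|Z\|_P$ decreases as $P$ increases, so $\mathcal E(F+G)\le2\mathcal E(F)+2\mathcal E(G)$. Adjoints and unimodular scalars preserve $\mathcal E$. Also $\mathcal E(\Delta F)\le\mathcal E(F)$, because $\delta\Delta=|\delta|\Delta=(\delta+|\delta|)/2$.

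For $\operatorname{Re}M\ge1$ put $\ell(y)=\operatorname{Tr}\log M_y$. Since $\delta$ is a derivation and $\operatorname{Tr}\circ\,\delta=0$,
$$\ell''(y)=\operatorname{Tr}\big[(M_y^{-1}\delta M_y)^2\big]-\operatorname{Tr}\big[(M_y^{-1}|\delta|M_y)^2\big],\qquad\ell(0)-\ell(\infty)=\int_0^\infty y\,\ell''(y)\,dy.$$
Take first $M=1+P$. As $\delta P_y$ is skew-adjoint and $|\delta|P_y$ is self-adjoint,
$$D_P(P)=\ell(\infty)-\ell(0)\le\operatorname{Tr}P.$$
Thus $\mathcal E(P)\le3\operatorname{Tr}P$, and $\mathcal E(Y)\le C\|Y\|_1$ for every $Y$.

Next take $M=1+P+iF$ with $F=F^*$. The matrix $(1+P_y)^{1/2}M_y^{-1}(1+P_y)^{1/2}$ is a contraction, so
$$|\ell(0)-\ell(\infty)|\le2D_P(P)+2D_P(F).$$
On the convex set $\{\operatorname{Re}M\ge1\}$, the function $\operatorname{Tr}\log$ is $1$-Lipschitz for the trace norm. So $|\ell(\infty)|\le\operatorname{Tr}P+\|F_\infty\|_1$ and $|\ell(0)-\operatorname{Tr}\log(1+iF)|\le\operatorname{Tr}P$. Altogether,
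$$|\operatorname{Tr}\log(1+iF)|\le4\mathcal E(F).\tag{7}$$

Let $Z\in t\mathcal K$ with $t>0$. Write $Z=\sum\Pi(A_j,B_j)$ with $\sum\|A_j\|_2^2\le t$ and $\sum\|B_j\|_2^2\le t$. The map $F\mapsto F_y$ is multiplicative on each triangular algebra. Hence $\delta Z_y=\sum(A_j)_y\,\delta(B_j)_y$, and likewise for $|\delta|$. With $P=\sum A_jA_j^*$, the Kadison–Schwarz inequality gives $\sum(A_j)_y(A_j)_y^*\le P_y$. Therefore
$$D_P(Z)\le2\sum_j\int_0^\infty\|\delta(B_j)_y\|_2^2\,y\,dy\le t/2,$$
and $\mathcal E(Z)\le3t/2$.

Now let $F=\operatorname{Re}X$ with $X\in\mathcal C$, and let $\lambda_j$ be its eigenvalues. We have shown that $\mathcal E(tF)\le Ct$. By (7), there is an absolute constant $K$ such that for all $t>0$,
$$\tfrac12\sum\log(1+t^2\lambda_j^2)\le Kt,\qquad\Big|\sum\arctan t\lambda_j\Big|\le Kt.$$
The first inequality, with $t=1/s_N(F)$, gives $s_N(F)\le3K/N$. The second gives $|\sum\lambda_j|\le K$ as $t\to0$, and hence
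$$\Big|\sum(\lambda_j-t^{-1}\arctan t\lambda_j)\Big|\le2K.$$
Take $t=N/K$. The eigenvalues counted in $\Sigma_N(F)$ contribute $\Sigma_N(F)$, with error at most $\pi K$. The others contribute at most $\frac{t^2}{3}\sum_{j>N}(3K/j)^3\le5K$ in modulus. ∎

## 4. Divided differences of order at least two

In this section all $H_j$ equal $H$.

**Proposition 6.** *Let $k\ge2$, $\alpha_0,\dots,\alpha_k\ge1$, $|\alpha|=n+1$ and $\|f^{(n)}\|_\infty\le1$. If $1<p_j<\infty$, $\sum1/p_j=1$ and $\|X_j\|_{p_j}\le1$, then $T_{f_\alpha}(X_1,\dots,X_k)\in C\mathcal C$.*

Inserting nodes and separating variables by imaginary powers are ideas of [PS, PSS]; see also [CR].

*Proof.* Put $u=x_1-x_0$, $v=x_2-x_1$, $w=u+v$ and $r=\log|u/v|$. Call $\theta(u,v)$ *homogeneous* if it is smooth and positively homogeneous of degree zero off the origin; its value at the origin is arbitrary. Call $\theta$ *split* if it vanishes on both axes and is a Schwartz function of $r$ on each open quadrant. A homogeneous symbol vanishing on both axes is split. The auxiliary symbols used below do not depend on $f$ or $H$.

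**Step 1: separation of variables.** By Fourier inversion, a split symbol has the form $\int c(s)|u|^{is}|v|^{-is}\,ds$ on each quadrant, with $c$ Schwartz. By (B), the multipliers $|u|^{is}1_{\pm u>0}$ have norm $O(1+|s|)$. So $T_\theta:S_{q_1}\times S_{q_2}\to S_q$ is bounded if $1<q_1,q_2<\infty$ and $1/q=1/q_1+1/q_2\le1$.

If $q>1$, the same holds for every homogeneous $\theta$. Indeed, the origin contributes a product of diagonal parts. A partition of unity on the circle divides the rest into three pieces, which are split as functions of $(u,v)$, $(u,w)$ and $(v,w)$ respectively. A multiplier in $w$ acts on the product and is bounded on $S_q$.

In Steps 2, 3 and 5, let $\|A\|_p,\|B\|_{p'}\le1$, where $1<p<\infty$ and $1/p+1/p'=1$.

**Step 2: $T_\theta(A,B)\in C\mathcal C$ for every homogeneous $\theta$.** By (B) we may assume that each of $A,B$ is diagonal or strictly triangular. If one is diagonal, $T_\theta(A,B)$ is a multiple of $AB$. Otherwise only one open quadrant matters. There $\theta=h(r)$, with $h'$ Schwartz.

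If $uv<0$, write $\theta=h_1(r)+1_{w>0}h_2(r)$, where each $h_j$ is a constant plus a Schwartz function. By Step 1, $T_\theta(A,B)=Y_1+\Delta Y_2$ with $\|Y_j\|_1\le C$.

If $uv>0$, then $v/w=1/(1+e^r)$. So $\theta$ is a combination of $1$, $v/w$ and a split symbol. It remains to show that $\Pi(A,B)\in C\mathcal C$. For $p=2$ this is the definition.

For other $p$ we use Riesz factorization. If $1/q=1/q_1+1/q_2$, a triangular $Y$ is a product $Y_1Y_2$ of triangular matrices of the same type, with $\|Y_1\|_{q_1}\|Y_2\|_{q_2}\le2\|Y\|_q$. To see this, take a Cholesky factorization $Y_2^*Y_2=(|Y|+\varepsilon)^{2q/q_2}$ with $\varepsilon$ small, and put $Y_1=YY_2^{-1}$.

If $p<2$, factor $A=A_1A_2$ with $A_1$ bounded in $S_2$. Then
$$\Pi(A,B)=\Pi(A_1,\Pi(A_2,B)).$$
If $p>2$, factor $B=B_1B_2$ with $B_2$ bounded in $S_2$, and put $F=\Pi(A,B_1)$. Then
$$\Pi(A,B)=FB_2+\Pi(AB_1-F,B_2).$$
Both identities are checked by applying $\delta$. The symbol $v/w$ on $\{uv\ge0\}\setminus\{0\}$ extends to a homogeneous symbol. So Step 1 bounds $\Pi(A_2,B)$ and $F$ in $S_2$, which completes this step.

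**Step 3: symbols vanishing at $w=0$.** Suppose that $\theta=0$ for $uv\ge0$, and that on each remaining quadrant $\theta=h(r)$, with $h\in C_c^\infty(-1,1)$ and $h(0)=0$. We claim that $W=T_\theta(A,B)$ is the sum of two strictly triangular matrices, each bounded in $S_1$.

The diagonal of $W$ is zero, and $\|W\|_1\le C$ by Step 1. So it suffices to bound $\|\operatorname{sgn}(\delta)W\|_1$. The corresponding symbol is
$$\pm\operatorname{sgn}(r)h(r)=\pm\big(1-(1-|r|)_+\big)\,\frac{h(r)}r.$$
The factor $h(r)/r$ is split. Moreover $(1-|r|)_+=\mathbb E\,\gamma(u)\gamma(v)$, where $\gamma(u)=\epsilon_{\lfloor\log|u|+\xi\rfloor}$, the $\epsilon_j$ are independent random signs, and $\xi$ is independent and uniform on $[0,1]$. These $\gamma$ satisfy (B) uniformly. The claim follows.

**Step 4: inserting a node.** Let $\{i,j,l\}=\{0,1,2\}$, $\alpha_i,\alpha_j\ge1$ and $x_i\ne x_j$. Write $\mathbf e_i$ for the unit multi-indices. The recursion for divided differences gives
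$$f_\alpha=\frac{x_i-x_l}{x_i-x_j}f_{\alpha-\mathbf e_j+\mathbf e_l}+\frac{x_l-x_j}{x_i-x_j}f_{\alpha-\mathbf e_i+\mathbf e_l}.$$
Iterating, we get $f_\alpha=\sum c_\beta f_\beta$, where $\beta_l\ge1$ and exactly one of $\beta_i,\beta_j$ is zero. We call this *inserting $x_l$*. Each $c_\beta$ is a polynomial in the two displayed ratios. It vanishes at $x_l=x_i$ if $\beta_j=0$, and at $x_l=x_j$ if $\beta_i=0$.

**Step 5: the case $k=2$.** Fix a homogeneous $\chi$ which vanishes at the origin and in a conic neighbourhood of $w=0$, and which equals $1$ at all nonzero points outside $\{uv<0,\ |r|\le1/2\}$. Insert $x_1$. This writes $T_{\chi f_\alpha}(A,B)$ as a sum of terms $T_\theta(T_{f_\beta}A,B)$ and $T_\theta(A,T_{f_\beta}B)$ with $\theta$ homogeneous. By (A) and Step 2,
$$T_{\chi f_\alpha}(A,B)\in C\mathcal C.\tag{8}$$
This argument also allows $\alpha_1=0$.

If $W$ is strictly triangular, factor it as $W=W_1W_2$ with $\|W_1\|_2\|W_2\|_2\le2\|W\|_1$. For $a,b\ge1$ with $a+b=n+1$, (8) gives
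$$T_{f_{(a,b)}}(W)=T_{\chi f_{(a,0,b)}}(W_1,W_2)\in C\|W\|_1\,\mathcal C.\tag{9}$$

It remains to treat $(1-\chi)f_\alpha$. The origin contributes $f^{(n)}(H)A_\infty B_\infty/n!$, which is bounded in $S_1$. Elsewhere insert $x_2$. Terms with $\beta_0=0$ have the form $T_\theta(A,T_{f_\beta}B)$, treated above. Terms with $\beta_1=0$ have the form $T_{f_\beta}(T_\theta(A,B))$, where $\theta$ vanishes at $w=0$. Step 3 and (9) apply to these.

**Step 6: induction on $k\ge3$.** Off the origin write $1=\chi_1+\chi_2$ with homogeneous $\chi_j$, where $\chi_1$ vanishes near $u=0$ and $\chi_2$ vanishes near $v=0$. Insert $x_2$ in $\chi_1f_\alpha$, and insert $x_0$ in $\chi_2f_\alpha$. At $u=v=0$ simply replace $x_1$ by $x_0$. We obtain terms $\theta f_\beta$ of three kinds.

* If $\beta_1=0$, the operator is $T_{f_\beta}(T_\theta(X_1,X_2),X_3,\dots,X_k)$. Since $1/p_1+1/p_2<1$, Step 1 and the induction hypothesis apply.
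* If $\beta_0=0$, then $\theta$ vanishes on both axes by Step 4, so it is split. The operator is an integral of terms $X_1^s\,T_{f_\beta}(X_2^s,X_3,\dots,X_k)$ against Schwartz weights, where $\|X_j^s\|_{p_j}\le C(1+|s|)$. It is bounded in $S_1$ by (A).
* If $\beta_2=0$, then $\theta$ is again split. The operator is such an integral of terms $T_{f_\beta}(X_1^s,X_2^sX_3,X_4,\dots,X_k)$. Apply the induction hypothesis and the convexity of $\mathcal C$. ∎

## 5. The first order

For $n=1$ the two outer operators in (5) differ, so a separate argument is needed.

**Lemma 7.** *Let $A,B$ be Hermitian matrices, $\nu=\|A-B\|_1>0$ and $\lambda>0$. There is a contraction $W$ such that*
$$\operatorname{rank}(W-1)\le4\nu/\lambda,\qquad\|AW-WB\|_1\le4\nu,\qquad\|AW-WB\|\le4\lambda.$$

This is a matrix analogue of the rising sun lemma. The idea of obtaining such a decomposition from an obstacle problem is borrowed from work of Ouyang, Spector and Stockdale on Riesz transforms.

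*Proof.* Let $L=A\oplus B$, let $\Omega$ interchange the two summands, and put $X=i[L,\Omega]$. Then $\|X\|_1=2\nu$. Put $\psi(t)=\operatorname{sgn}(t)(|t|-\lambda)_+$ and $\varepsilon=\lambda^2/(4\nu)$.

The continuous map $\Phi(Z)=Z+i\varepsilon^{-1}[L,\psi(Z)]$ on Hermitian matrices satisfies $\operatorname{Tr}\Phi(Z)Z=\|Z\|_2^2$. By Brouwer's theorem it is onto. Choose $Z$ with $\Phi(Z)=X$.

Pinching by the spectral projections of $Z$ kills the commutator, so it sends $X$ to $Z$. Hence $\|Z\|_1\le2\nu$ and $\operatorname{rank}\psi(Z)\le2\nu/\lambda$. Also
$$\|\psi(Z)\|^2\le\operatorname{Tr}Z\psi(Z)=\operatorname{Tr}X\psi(Z)=\varepsilon\operatorname{Tr}\Omega(Z-X)\le\lambda^2,$$
so $\|Z\|\le2\lambda$.

The Hermitian matrix $S=\Omega-\psi(Z)/\varepsilon$ satisfies $i[L,S]=Z$. Put
$$\tilde S=2S(1+S^2)^{-1}=(S+i)^{-1}+(S-i)^{-1}.$$
This is a contraction. Since $\Omega^2=1$, the resolvent identity gives $\operatorname{rank}(\tilde S-\Omega)\le4\nu/\lambda$. It also gives $\|[L,\tilde S]\|_p\le2\|Z\|_p$ for $p=1,\infty$. Take $W$ to be the upper right block of $\tilde S$. ∎

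**Proposition 8.** *If $f\in C^1$ is real and $|f'|\le1$, then $\rho_N(f(A)-f(B))\le C\|A-B\|_1$.*

*Proof.* Take $\lambda=32\nu/N$ in Lemma 7, and put $G=AW-WB$. Then $\|G\|_2^2\le16\lambda\nu$. Let $g(x)=\frac1{2\lambda}\int_{x-\lambda}^{x+\lambda}f$, so that $|f-g|\le\lambda$, $|g'|\le1$ and $|g''|\le1/\lambda$. Write $g(A)-g(B)=K+F$, where
$$K=(g(A)W-Wg(B))W^*,\qquad F=g(A)(1-WW^*)+Wg(B)W^*-g(B).$$
Then $\operatorname{rank}F\le4\operatorname{rank}(W-1)\le N/2$.

In eigenbases of $A$ and $B$ we have $G_{ij}=(a_i-b_j)W_{ij}$. Hence $\|K\|_2\le\|G\|_2$, and
$$\operatorname{Tr}K=\sum_{i,j}(g(a_i)-g(b_j))|W_{ij}|^2.$$
Taylor's formula gives
$$|\operatorname{Tr}K|\le|\operatorname{Tr}g'(A)GW^*|+\|G\|_2^2/(2\lambda)\le12\nu.$$
Differentiating along the segment from $B$ to $A$ gives $|\operatorname{Tr}(g(A)-g(B))|\le\nu$. Thus $|\operatorname{Tr}F|\le13\nu$.

Put $R=f(A)-f(B)$ and $E=R-F$. Then
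$$\sigma_{3N}(E)\le6N\lambda+\sqrt{3N}\,\|K\|_2\le C\nu.$$
So $s_N(R)\le s_{N'}(E)\le C\nu/N$. Finally apply (3) to $R$, with $Q$ of rank at most $3N$ chosen so that also $QF=F$. Since $\operatorname{Tr}QR=\operatorname{Tr}F+\operatorname{Tr}QE$, we get $|\Sigma_N(R)|\le C\nu$. ∎

## 6. Proof of Theorem 4

We work with matrices and real $f\in\mathcal R$, normalized by $\|f^{(n)}\|_\infty=1$. Let $0\le M\le N$. Split $V=V^0+V'+V''$ spectrally, according to the singular values with indices $j\le M$, $M<j\le N$ and $j>N$. Put
$$\kappa=\|V'\|_n^n+N^{1/2}\|V''\|_{2n}^n.$$

For $n\ge2$, let $T$ be the multilinear map in (5), and put
$$\tilde R=\operatorname{Re}T(V'+V'',\dots,V'+V''),\qquad F=\operatorname{Re}T(V',\dots,V').$$
Apply Propositions 5 and 6 to $H\oplus(H+V)$. As arguments take $V'$ placed in the blocks $(1,2),(2,1),(1,1),\dots,(1,1)$. This gives $\sup_L\rho_L(F)\le C\|V'\|_n^n$.

Each term of $\tilde R-F$ has $k\ge1$ arguments equal to $V''$. By (A) with $1/p=1-k/(2n)$, and the inequality $\sigma_N\le N^{1-1/p}\|\cdot\|_p$, its $\sigma_N$ is at most
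$$C\|V'\|_n^{n-k}\big(N^{1/(2n)}\|V''\|_{2n}\big)^k\le C\kappa.$$

For $n=1$, put $\tilde R=f(H+V)-f(H+V^0)$ and $F=f(H+V^0+V')-f(H+V^0)$. The same two bounds follow from Proposition 8 and $\|\tilde R-F\|_2\le\|V''\|_2$.

In both cases, (2) and the singular value inequality following it give $\rho_N(\tilde R)\le C\kappa$. The choice $M=0$ proves Theorem 4. ∎

We also need a refinement. Let $f\in\mathcal R$ be real of degree $d$, and take $D=2nd^{n+1}$ and $M=\lfloor N/D\rfloor$. Counting words in (5) gives $\operatorname{rank}(R_n(f)-\tilde R)\le DM\le N$. Write $a_j=s_j(V)^n$, and note that $\sum_{j>N}a_j^2\le\sum_{i\ge0}2^iNa_{2^iN}^2$. We obtain
$$s_{2N}(R_n(f))\le C\|f^{(n)}\|_\infty\Big(\frac1N\sum_{N/D<j\le N}a_j+\sum_{i\ge0}2^{i/2}a_{2^iN}\Big).\tag{10}$$
This passes to general $H,V$ as in Section 2.

## 7. Proof of Theorem 1

For real $f\in\mathcal R$, let $c(f)=\sup f^{(n)}$ if $n$ is even or $V\ge0$. Otherwise let $c(f)=\|f^{(n)}\|_\infty$. In both cases $c(f)\ge0$. We first extract a matrix inequality from (C).

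**Lemma 9.** *For matrices, $\frac{d^n}{dt^n}\operatorname{Tr}f(H+tV)\big|_{t=0}\le c(f)\operatorname{Tr}|V|^n$.*

*Proof.* For $n=1$ the left side is $\operatorname{Tr}f'(H)V$, and the claim is clear. Let $n\ge2$, and let $\varphi\in C_c^\infty$ be a probability density. For $k\ge2$ put
$$I_k(x)=\frac{(-1)^k}{(k-1)!}\int\varphi^{(k)}(t)\operatorname{Tr}(H-x+tV)_+^{k-1}\,dt.$$
This function is continuous and compactly supported. For smooth $g$, Taylor's formula gives
$$\int\varphi(t)\frac{d^k}{dt^k}\operatorname{Tr}g(H+tV)\,dt=\int g^{(k)}I_k.\tag{11}$$
In particular $\int I_k=\operatorname{Tr}V^k$.

Let $\mu_x$ be the measure in (C) for the pair $(H-x,V)$. It is carried by $\{b\in J\}$, where $J$ is the convex hull of $\{0\}\cup\operatorname{spec}V$; to see this, apply (C) to $\operatorname{dist}(\cdot,J)$. Applying (C) to $t_+^{k-1}$ and integrating by parts gives
$$I_k(x)=k(k-1)\int_Jb^{k-2}\,d\nu_x(b).$$
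Here $\nu_x\ge0$ is the $b$-marginal of $|b|\varphi(-a/b)\,d\mu_x$ on $\{b\ne0\}$. It does not depend on $k$. It follows that
$$\iint h\,d\nu_x\,dx=\int_0^1(1-s)\operatorname{Tr}V^2h(sV)\,ds$$
for polynomials $h$, and then for all $h\in C(J)$ by uniform approximation.

Taking $h=|b|^{n-2}$ gives $\int|I_n|\le\operatorname{Tr}|V|^n$. Moreover $I_n\ge0$ if $n$ is even or $V\ge0$. Now use (11) and let $\varphi$ concentrate at $0$. ∎

**Proof of (a).** We use a standard property of positive traces. If $Y\in\mathcal I$ and $s_j(X)\le s_{\lceil j/K\rceil}(Y)$ for an integer $K$ and all $j$, then $X\in\mathcal I$ and $|\tau(X)|\le K\tau(|Y|)$. In particular, words with $n$ factors $V$ belong to $\mathcal I$, and
$$|\tau(B_0VB_1\cdots VB_n)|\le n\,\tau(|V|^n)\prod\|B_j\|.\tag{12}$$
Since $\tau$ is singular, (12) shows that it vanishes on such a word if $B_0$ is compact. Thus $\tau(R_{n+1}(f))=0$. So $\tau(R_n(f))=\tau(\Gamma(V))$, where $\Gamma(V)$ is the $n$th Taylor coefficient of $f(H+tV)$. We claim that
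$$\tau(\Gamma(V))\le c(f)\,\tau(|V|^n)/n!.\tag{13}$$
By (12) and norm resolvent approximation, we may assume that the spectrum of $H$ consists of $q<\infty$ points. Put $W=|V|$ and $\Psi(V,W)=c(f)W^n/n!-\Gamma(V)$. We must show that $\tau(\Psi(V,W))\ge0$.

*Tridiagonal form.* Let $N_k=(6q)^k$ and $E_0=0$. Let $E_k$ be the smallest $H$-invariant space containing $E_{k-1}$, $VE_{k-1}$, $WE_{k-1}$ and eigenvectors for the $N_k$ eigenvalues of $V$ of largest modulus. By induction, $\dim E_k\le2qN_k$.

Let $Q_k$ project onto $E_k\ominus E_{k-1}$. These projections commute with $H$. Both $V$ and $W$ are block tridiagonal and vanish on $(\bigcup E_k)^\perp$. On $E_k^\perp$ both have norm at most $s_{N_k}(V)$.

*Cutting into blocks.* Fix $L>n$ and a residue $r$ modulo $L$. Partition the indices into intervals by cutting between $k$ and $k+1$ whenever $k\equiv r$. Let $V_r,W_r$ be the corresponding block diagonal compressions.

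Since $-W_r\le V_r\le W_r$, Jensen's inequality in an eigenbasis of $V_r$ gives $\operatorname{Tr}|V_r|^n\le\operatorname{Tr}W_r^n$ on each block. By Lemma 9, every block of $\Psi_r=\Psi(V_r,W_r)$ has nonnegative trace.

The block of $\Psi_r$ starting at $k$ has norm $O(s_{N_{k-1}}(V)^n)$. It acts inside $E_{k+L-1}$, whose dimension is at most $2q(6q)^LN_{k-1}$. By the property above, every block diagonal operator with these norm bounds belongs to $\mathcal I$.

A traceless Hermitian matrix $X$ can be written as $Y-UYU^*$, with $U$ unitary and $\|Y\|\le\|X\|$. Indeed, order its eigenvalues so that their partial sums are bounded by $\|X\|$. Let $Y$ be the diagonal matrix of partial sums and $U$ the cyclic shift.

Apply this to the traceless part of each block of $\Psi_r$. It follows that $\tau(\Psi_r)$ is unchanged when each block is replaced by its normalized trace times the identity. Hence $\tau(\Psi_r)\ge0$.

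*Averaging over the cuts.* Each of the three block diagonals of $V$ is a linear combination of conjugates of $V$ by powers of $\sum e^{2\pi ik/3}Q_k$. The same holds for $W$. Expanding the words of $\Psi$ in these diagonals therefore gives finitely many terms, all in $\mathcal I$.

Each term corresponds to a path of $n$ steps from $\{-1,0,1\}$. Let $l\le n$ be the maximum of the path minus its minimum. Whatever its starting point, the path avoids the cuts for exactly $L-l$ residues. Therefore
$$\frac1L\sum_r\Psi_r=\Psi(V,W)-\frac ZL,$$
with $Z\in\mathcal I$ independent of $L$. Applying $\tau$ and letting $L\to\infty$ proves (13).

Finally, $\{f^{(n)}:f\in\mathcal R\}$ is dense in $C_0(\mathbb R)$. Indeed, a finite measure annihilating it has zero $n$th distributional derivative, and so is zero. Now (13), applied to $\pm f$, and the Riesz theorem give existence, uniqueness and the bound on $\|m\|$. If $n$ is even or $V\ge0$, then (13) and density give $\int g\,dm\le0$ for all nonpositive $g\in C_0(\mathbb R)$. Thus $m\ge0$.

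**Proof of (b).** Taking real and imaginary parts, we may assume that $\tau$ is Hermitian. For $0\le A\in\mathcal I$ put
$$\tau_+(A)=\sup_{0\le B\le A}\tau(B)=\sup_{0\le S\le1}\tau(SA).$$
The two expressions agree because $\tau(SA)=\tau(A^{1/2}SA^{1/2})$. The first is superadditive and the second is subadditive, and both are unitarily invariant. So $\tau_+$ and $\tau_-=\tau_+-\tau$ extend to positive singular traces. Moreover
$$(\tau_++\tau_-)(A)=\sup_{0\le S\le1}\tau((2S-1)A)\le\|\tau\|\,\|A\|_{\mathcal I}.$$
Apply (a) to $\tau_\pm$. ∎

## 8. Proofs of Theorems 2 and 3

**Theorem 2(a).** Choose a real $g\in\mathcal R$ with $\|f^{(n)}-g^{(n)}\|_\infty\le\varepsilon$, and put $X=R_n(g)\in\mathcal I$. By (4) and Theorem 4 applied to $f-g$,
$$|\Sigma_N(R_n(f))-\Sigma_N(X)|\le12Ns_{N'}(X)+C\varepsilon\big(\kappa_N(V)+\kappa_{N'}(V)\big).\tag{14}$$
Since $|V|^n\in\mathcal M_{1,\infty}$, we have $s_j(V)^n=O(\log(1+j)/j)$ and $\kappa_N(V)=O(\log(1+N))$.

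Next,
$$Ns_{N'}(X)\le4\sigma_N(X)-\sigma_N(|X|^{\oplus4}).$$
As $\operatorname{Tr}_\omega|X|^{\oplus4}=4\operatorname{Tr}_\omega|X|$, this gives $\omega\big(Ns_{N'}(X)/\log(1+N)\big)=0$.

Thus the sequence in Theorem 2(a) is bounded. Its value under $\omega$ differs from $\operatorname{Tr}_\omega X=\int g^{(n)}dm$ by $O(\varepsilon)$, with a constant independent of $g$. Let $\varepsilon\to0$.

**Theorem 2(b).** Now $\kappa_N(V)\le2\|V\|_n^n$ and $X\in S_1$. So $Ns_{N'}(X)\to0$, and $\Sigma_N(X)\to\operatorname{Tr}X=\int g^{(n)}\eta_n$ by [PSS, Theorem 1.1]. Apply (14), and let $N\to\infty$ and then $\varepsilon\to0$.

**Theorem 2(c).** Let $f^{(n)}$ be discontinuous at $a$. By Darboux's theorem there are $x_i\to a$ and $b\ne f^{(n)}(a)$ with $f^{(n)}(x_i)=b$. Take $V=\operatorname{diag}(k^{-1/n})$ and $H=\operatorname{diag}(x_{i(k)})$.

If $i(k)\to\infty$ slowly enough, Peano's form of Taylor's theorem shows that the $k$th entry of $R_n(f)$ is $(b+o(1))/(n!\,k)$. So $\operatorname{Tr}_\omega R_n(f)=b/n!$. For $g\in\mathcal R$, the $k$th entry of $R_n(g)$ is $(g^{(n)}(a)+o(1))/(n!\,k)$. Hence $m=\delta_a/n!$, and (1) fails for $f$. ∎

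**Theorem 3.** We first show that for real $g\in\mathcal R$ of degree $d$,
$$\|R_n(g)\|_{\mathcal I}\le C\log(2+d)\,\|g^{(n)}\|_\infty\,\||V|^n\|_{\mathcal I}.\tag{15}$$
The first singular value is controlled by (6). For $\mathcal L_{1,\infty}$, the rest is immediate from (10). For $\mathcal M_{1,\infty}$, sum (10) over $N\le L$ and use
$$\sum_{N\le L}\frac1N\sum_{N/D<j\le N}a_j\le(1+\log D)\sum_{j\le L}a_j,\qquad\sum_{N\le L}a_{2^iN}\le2^{-i}\sum_{j\le2^iL}a_j.$$

Let $f\in\mathcal F_n$ be real, and put $d_k=2^{2^k}$. Take the Fejér mean of $\tilde f$ of order $d_k$ and subtract its value at $\pi$. This gives $g_k\in\mathcal R$ of degree at most $2d_k$ with
$$\|f^{(n)}-g_k^{(n)}\|_\infty=O\big((\log d_k)^{-1-\varepsilon}\big)=O(2^{-k(1+\varepsilon)}).$$
By (15), $\|R_n(g_{k+1}-g_k)\|_{\mathcal I}=O(2^{-k\varepsilon})$. By the Aoki–Rolewicz theorem, $R_n(g_k)$ converges in the quasi-Banach space $\mathcal I$. By (6), its limit is $R_n(f)$. Formula (1) holds for each $g_k$ by Theorem 1(b), and both sides pass to the limit. ∎

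## References

[AP] A. B. Aleksandrov, V. V. Peller, *Trace formulae for perturbations of class $S_m$*, J. Spectr. Theory 1 (2011).

[B] J. Bourgain, *Vector-valued singular integrals and the $H^1$–BMO duality*, in: Probability Theory and Harmonic Analysis, Dekker, 1986.

[CCGP] A. Chattopadhyay, C. Coine, S. Giri, C. Pradhan, *Noncommutative $L_p$-differentiability and trace formulae*, arXiv:2602.10694.

[CPSZ] M. Caspers, D. Potapov, F. Sukochev, D. Zanin, *Weak type commutator and Lipschitz estimates: resolution of the Nazarov–Peller conjecture*, Amer. J. Math. 141 (2019).

[CR] M. Caspers, J. Reimann, *On the best constants of Schur multipliers of higher order divided difference functions*, arXiv:2511.06616.

[CSZ] M. Caspers, F. Sukochev, D. Zanin, *Weak (1,1) estimates for multiple operator integrals and generalized absolute value functions*, arXiv:2004.02145.

[DS] K. Dykema, A. Skripka, *Perturbation formulas for traces on normed ideals*, Comm. Math. Phys. 325 (2014).

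[He] O. Heinävaara, *Tracial joint spectral measures*, Invent. Math. (2025), arXiv:2310.03227.

[P] V. V. Peller, *The Lifshitz–Krein trace formula and operator Lipschitz functions*, Proc. Amer. Math. Soc. 144 (2016).

[PrS] C. Pradhan, A. Skripka, *Positivity of spectral shift functions and infinite-dimensional BMV conjecture*, arXiv:2512.05587.

[PS] D. Potapov, F. Sukochev, *Operator-Lipschitz functions in Schatten–von Neumann classes*, Acta Math. 207 (2011).

[PSS] D. Potapov, A. Skripka, F. Sukochev, *Spectral shift function of higher order*, Invent. Math. 193 (2013).

[PSUZ] D. Potapov, F. Sukochev, A. Usachev, D. Zanin, *Singular traces and perturbation formulae of higher order*, J. Funct. Anal. 269 (2015), arXiv:1612.04511.

[T] Y. Tian, *Weak (1,1) Schur multipliers and the Hörmander–Mikhlin–Schur theorem*, arXiv:2610.20339.
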